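\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newenvironment{question}{\begin{quote}\itshape}{\end{quote}}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Optimal Locality with a Constant Number of Probes\\ in Open Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operation on an open-addressed hash table has two costs: its probe count, and its \emph{locality}, the distance from its first probe to its farthest one. For tables that never move a stored key, each cost has recently been optimized on its own. Farach-Colton, Krapivin, and Kuszmaul insert with $O(1)$ expected probes, scattered over the array. Zamir proved that no table has locality $o(1/\eps^2)$ at all loads $1-\eps$, and asked whether locality $O(1/\eps^2)$ is compatible with $o(1/\eps)$ probes.

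We show that it is compatible with $O(1)$ probes. We give one table, which is not told the final load, with the following expected costs for every $\eps\ge n^{-0.49}$. An insertion at load $1-\eps$ makes $O(1)$ probes, any successful or unsuccessful search makes $O(\log(1/\eps))$ probes, and all of these operations have locality $O(1/\eps^2)$. A search for a random stored key makes $O(1)$ probes and has locality $O(1/\eps)$, which is optimal in both measures.

We also show that locality has a price when searches must follow a fixed probe sequence. Without locality, the optimal expected search cost of the worst key in that model is $\Theta(\log(1/\eps))$. We prove that any polynomial bound on search locality at all loads forces $\Omega(\log^2(1/\eps))$ probes. We match this bound with locality $O(1/\eps^{2+\eta})$, for every fixed $\eta>0$.
\end{abstract}

\newpage
\tableofcontents
\newpage

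\section{Introduction}

An open-addressed hash table keeps its keys in one array of $n$ cells. It looks for a key, or for room to store one, by probing cells of that array. The table is \emph{immutable}, or \emph{without reordering}, if a stored key never changes its cell. Linear, quadratic, and uniform probing are all of this kind.

The classical cost of an operation is its number of probes. At load $1-\eps$, an insertion makes $\Theta(1/\eps^2)$ expected probes under linear probing and $\Theta(1/\eps)$ under uniform probing~\cite{Knuth}. By a theorem of Yao~\cite{Yao}, no greedy scheme makes $o(1/\eps)$ probes at all loads. Non-greedy placement does much better. Farach-Colton, Krapivin, and Kuszmaul gave immutable tables in which finding a random stored key takes $O(1)$ expected probes and finding the worst key takes $O(\log(1/\eps))$~\cite{FKK24,FKK26a}. Very recently they showed that insertions can take $O(1)$ expected probes as well~\cite{FKK26b}. These tables send each key to unrelated positions in several parts of the array.

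On real machines it also matters where the probes go. Zamir~\cite{Zamir} defined the \emph{locality} of an operation as the distance from its first probe to its farthest one. He proved that an immutable table cannot have expected insertion locality $o(1/\eps^2)$ at every load $1-\eps$, and that the average over all insertions is $\Omega(1/\eps)$. Linear probing meets both bounds.

The local schemes known so far make many probes. Zamir's expanding-window scheme makes $O(1/\eps)$ expected probes, and has locality $O(1/\eps^2)$ with constant probability. For quadratic probing, Hu et al.~\cite{HKL} proved a bound of $\eps^{-1-o(1)}$ probes. When the final load is known in advance, Zamir, and independently Krapivin, Kuszmaul, and Wang~\cite{KKW}, bring both costs of every operation down to $\widetilde O(1/\eps)$. Thus the two lines of work are far apart, and~\cite{Zamir} poses the following problem.

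\begin{question}
Can an immutable table keep the optimal locality $O(1/\eps^2)$ at all loads while making $o(1/\eps)$ probes per insertion?
\end{question}

\subsection{Our Results}

Our main theorem gives the best possible answer: a constant number of probes suffices.

\begin{theorem*}[Main upper bound, informal]
There is an immutable table, not given any target load, with the following expected costs at every load $1-\eps$ with $\eps\ge n^{-0.49}$.
\begin{center}
\upshape
\begin{tabular}{lcc}
 & Probes & Locality\\ \hline
Insertion & $O(1)$ & $O(1/\eps^2)$\\
Search for a random stored key & $O(1)$ & $O(1/\eps)$\\
Any successful or unsuccessful search & $O(\log(1/\eps))$ & $O(1/\eps^2)$
\end{tabular}
\end{center}
\end{theorem*}

The first two rows are optimal in both columns. The table therefore has the locality of linear probing together with the insertion and average search costs of~\cite{FKK26b}. The theorem also answers a second question of~\cite{Zamir}, which asks for $O(1/\eps)$ probes and \emph{expected} locality $O(1/\eps^2)$ without knowledge of the load. In external memory, the same table touches $1+O(1/\sqrt b)$ pages per insertion and per successful search on average, for all page sizes $b$ at once.

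Our searches are mildly adaptive. They follow a sequence determined by the key, but may skip parts of it. Much of the literature uses the stricter model of a \emph{fixed probe sequence}, in which a search only decides when to stop. There the optimal expected cost of finding the worst key is $\Theta(\log(1/\eps))$~\cite{FKK24}. We show that this cost cannot be kept by a local table.

\begin{theorem*}[Probe lower bound for local tables, informal]
Suppose that searches follow a fixed probe sequence and that, at all loads, a key inserted at load $1-\eps$ is found with expected locality $\eps^{-O(1)}$. Then finding such a key takes $\Omega(\log^2(1/\eps))$ expected probes.
\end{theorem*}

The insertion algorithm is unrestricted here, apart from being online and immutable. The bound is tight for every locality exponent above $2$.

\begin{theorem*}[Upper bounds for fixed probe sequences, informal]
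For every fixed $\eta>0$, a fixed probe sequence can achieve $O(\log^2(1/\eps))$ expected probes per search with expected locality $O(1/\eps^{2+\eta})$ at all loads. It can also achieve the first two rows of the main theorem, with $\log^{3+o(1)}(1/\eps)$ probes in the third row and the same locality.
\end{theorem*}

We do not determine the optimal search cost of fixed probe sequences when the locality exponent is exactly $2$. It lies between $\log^2(1/\eps)$ and $\log^{3+o(1)}(1/\eps)$.

\subsection{Overview and Organization}

\paragraph{Upper bounds:}
We divide the cells into interleaved layers. Layer $j$ has density about $2^{-j}$ and is mostly filled during epoch $j$, when $\eps\approx2^{-j}$. Geometric layers appear in~\cite{FKK24,KKW}, and nested windows in~\cite{BKZ,Zamir}. A key of epoch $j$ tries a few random cells of layer $j$ inside a window of length $\Theta(4^j)$ around its home. If they are occupied, it moves on to the next layer and the next larger window.

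This leaves two kinds of holes behind. Some cells are missed by chance. Also, a constant fraction of the windows receive too few keys, since the number of keys in a window fluctuates by $\Theta(2^j)$. The load cannot approach one unless later keys fill these holes. But later keys are scarce, have only $O(1)$ probes with which to find a hole, and must be easy to find afterwards.

To find holes we use a device from~\cite{FKK26b}: in a tree whose nodes are filled only after their children, one probe tests whether a whole subtree is full. There, each tree is completed within one epoch by keys that test subtrees of every height, which a local table cannot afford. Subtrees made of neighboring cells are also unsuitable for us. An underloaded window has $\Theta(2^j)$ holes next to each other, so a subtree that attracts enough keys to fill them is too large for a search to read.

Our main idea is to build the trees \emph{across} the windows. A block of height $k$ takes one small bucket from each of $4^k$ consecutive windows, so its holes come from independent sources. It is visited $k$ epochs after its layer was filled, which is exactly when the windows of new keys have grown to contain it. About $2^k/k^2$ keys visit it then. The probability that a hole survives them is doubly exponentially small in $k$, so a search rarely needs to read a large block. Moreover, the hash value of the key stored at a tree node reveals the epoch in which that node was filled, and this tells a search which blocks it may skip. Hash values of stored keys also serve as certificates in~\cite{KKW,FKK26b}.

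\paragraph{Lower bound:}
Locality forces nearly all keys to be stored within the initial part of their probe sequence that stays near home. A covering argument, in the spirit of the high-probability lower bound of~\cite{FKK24}, shows that this part has expected length $\Omega(\log^2(1/\eps))$. A late key almost never has a free cell near its home, so its search pays for the entire part.

\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:table} describes the table, and Section~\ref{sec:occ} bounds its occupancy. Section~\ref{sec:upper} derives the upper bounds, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:open} lists open problems.

\section{Model, Notation, and Preliminaries}\label{sec:model}

\subsection{Open addressing without reordering}

The table is $\mathbb Z_n$ with the cyclic distance. Distinct keys are inserted one at a time, and are never moved or deleted. Hash functions are fully random, and the operations are chosen independently of them. The first cell probed by an operation is the \emph{home} of its key, which depends only on the key and on the random initialization. We write $T$ for the number of probes of an operation, and $R$ for the largest distance from the home to a probed cell.

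Besides the array and the read-only initialization, our tables store the number of keys and one more bit. A counter is also used in~\cite{FKK26b}. It is permitted by the lower bounds of~\cite{Zamir}, which restrict only the first probe.

The \emph{slack} of the $t$-th insertion is $\eps_t=1-(t-1)/n$. An unsuccessful search made after $t-1$ insertions has slack $\eps_t$ as well. The slack of a successful search is the slack at which its key was inserted. This is at least the current slack, so our upper bounds remain true when stated in terms of the current load.

\subsection{Fixed probe sequences}

A scheme has \emph{fixed probe sequences} if every key has an ordering of the cells, starting at its home and determined by the key and the initialization, and a search examines cells in this order. A search stops when it finds the key or can conclude that the key is absent. Insertions may inspect cells in any order.

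\subsection{Probability tools}

Write $(x)_+=\max\{x,0\}$. If $N$ is Poisson with mean $\lambda$, then $\E e^{\theta N}=\exp(\lambda(e^\theta-1))$ for all real $\theta$, and for $a>0$,
\[
\Prb[N\le\lambda-a]\le e^{-a^2/(2\lambda)},
\qquad
\Prb[N\ge\lambda+a]\le e^{-a^2/(2(\lambda+a))}.
\]
If the points of a Poisson process are independently assigned to classes, the classes form independent Poisson processes.

\section{The Table}\label{sec:table}

We describe the table for two settings of the parameters $\beta$ and $g_0,g_1,\ldots$. The main theorem uses only the first.
\begin{itemize}
\item \textbf{Narrow:} $\eta=0$, $\beta=2$, and $g_j=1$.
\item \textbf{Wide:} $0<\eta\le0.02$ is fixed, $\beta=4^{1-1/(2+\eta)}$, and $g_j=j+1$.
\end{itemize}
In both settings,
\begin{equation}\label{eq:beta}
2\le\beta\le2.02,\qquad (4/\beta)^{2+\eta}=4,\qquad (\beta^2/4)^j=\Omega(g_j).
\end{equation}
We choose integer constants $A,B,K,M_0$ in this order, each sufficiently large in terms of $\eta$ and the earlier ones. Put $\rho=16e^{-A/2}$ and $w_j=Bg_j$. We take $A$ so large that $\rho\le4^{-400}$, and make no attempt to optimize constants. Asymptotic notation hides these constants, and $n$ is sufficiently large.

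\subsection{Windows and blocks}

Take a complete $4$-ary tree of height $H$, with its leaves at level $0$. Let $c_0,\ldots,c_H$ be positive integers, and put $m_j=c_jw_j$. A node at level $j$ owns the following cells:
\begin{itemize}
\item $c_j$ \emph{buckets} of $w_j$ cells each, indexed by a \emph{column} $c\in\{1,\ldots,c_j\}$;
\item one \emph{flag} cell for every pair $(j',c)$ with $j'<j$ and $1\le c\le c_{j'}$.
\end{itemize}
The buckets of all level-$j$ nodes form \emph{layer} $j$. The \emph{window} of a node is the set of cells owned by its subtree. We lay out a window as the windows of the four children followed by the node's own cells, so every window is an interval. Let $L_j$ be the length of a level-$j$ window.

\begin{lemma}[Sizes]\label{lem:sizes}
We can choose $H$, $c_0,\ldots,c_H$, and a real $M\in[M_0,12M_0]$ so that $n=\Theta(4^H)$, $0\le n-L_H<w_H$, and for all $j$,
\[
0.99M\beta^j\le m_j\le1.01M\beta^j,\qquad
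\sum_{h\le j}c_h\le\frac{3m_j}{B},\qquad
L_j\le5M4^j.
\]
\end{lemma}

\begin{proof}
Let $H$ be the largest integer with $3M_04^H\le n$. One column of layer $j$, together with its flags, takes $s_j=4^{H-j}w_j+(4^{H-j}-1)/3$ cells, and $L_H=\sum_jc_js_j$. The sum $F=\sum_js_j\beta^j/w_j$ lies between $4^H$ and $3\cdot4^H$. Set $M=n/F$.

Start with $c_j=\lfloor M\beta^j/w_j\rfloor$, which leaves fewer than $\sum_js_j\le4s_0$ cells over. Then, for $j=0,\ldots,H$ in turn, add to layer $j$ as many columns as fit. Since $s_{j-1}\le5s_j$, each layer gains at most five columns, and fewer than $s_H=w_H$ cells remain. Hence $|m_j-M\beta^j|\le5w_j\le0.01M\beta^j$. The other two bounds follow by summing geometric series, using $c_h\le m_h/B$ and $L_j\le\sum_{h\le j}4^{j-h}\cdot2m_h$.
\end{proof}

Let $v$ be a node at level $i$, let $j\le i$, and let $c\le c_j$. We define the \emph{block} $Q(v,j,c)$, of layer $j$, level $i$, and \emph{height} $k=i-j$. If $k=0$, it is bucket $c$ of $v$. Otherwise it consists of the flag $(j,c)$ of $v$ and the four \emph{sub-blocks} $Q(v',j,c)$, where $v'$ is a child of $v$. The block has at most $2\cdot4^kw_j$ cells. The window of $v$ is the disjoint union of the blocks $Q(v,j,c)$ over all $j\le i$ and all columns $c$.

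We fill a flag only when its four sub-blocks are full. A block of positive height is therefore full exactly when its flag is occupied.

\subsection{Epochs}

Put $z_{-1}=0$, $z_H=\infty$, and
\[
z_j=4^{H-j}\left(L_j+\frac{m_j}{10}\right)\qquad(0\le j<H).
\]
At initialization, sample the points $a_1<a_2<\cdots$ of a Poisson process of rate one. We call $a_t$ the \emph{time} of the $t$-th insertion, which belongs to \emph{epoch} $j$ if $z_{j-1}<a_t\le z_j$. The table keeps only the $H$ indices at which the epoch changes, and reads the current epoch off its counter.

For $1\le j<H$ we have $L_j\ge4L_{j-1}+m_j$ and $m_{j-1}\le0.52m_j$, so
\begin{equation}\label{eq:length}
z_j-z_{j-1}\ge0.8\cdot4^{H-j}m_j.
\end{equation}
For $0\le j<H$, the number of cells outside the level-$j$ windows is at least $4^{H-j-1}m_{j+1}$ and at most $O(n(\beta/4)^j)$. Subtracting $4^{H-j}m_j/10$ gives
\begin{equation}\label{eq:slack}
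n-z_j=\Theta\bigl(n(\beta/4)^j\bigr).
\end{equation}

\subsection{Insertions}

The hash functions give each key $u$ the following independent choices.
\begin{itemize}
\item A uniform level-$0$ node $v_0$, whose ancestors we denote by $v_1,\ldots,v_H$. The home of $u$ is the first cell of $v_0$.
\item For every layer $h$, a list of $Kg_h$ \emph{tries}, each uniform among the $m_h$ bucket cells of $v_h$.
\item A \emph{step} $\kappa=\kappa(u)\ge1$, with $\Prb[\kappa=k]=1/(k(k+1))$.
\item For every $r$ with $\kappa\le r\le H$, a uniform column $c$ of layer $r-\kappa$. It defines the block $Q_r=Q(v_r,r-\kappa,c)$, which has height $\kappa$.
\end{itemize}

\begin{algorithm}[h]
\caption{Inserting a key $u$ in epoch $I$}\label{alg:insert}
\begin{algorithmic}[1]
\State Probe the home of $u$.
\If{$\kappa\le I$ and the flag of $Q_I$ is empty}
  \State $Q\gets Q_I$
  \While{$Q$ has a sub-block that is not full}
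    \State $Q\gets$ a uniformly random such sub-block
  \EndWhile
  \State Store $u$ in the flag of $Q$, or in an empty cell of $Q$ if $Q$ is a bucket, and stop.
\EndIf
\For{$h=I,\ldots,H$}
  \State Probe the tries of layer $h$ in order. At the first empty one, store $u$ and stop.
\EndFor
\State Set the failure bit and store $u$ in any empty cell.
\end{algorithmic}
\end{algorithm}

A sub-block is tested by probing its flag, or by reading it if it is a bucket. A key \emph{fails} layer $h$ if it probes all its tries in that layer and finds them occupied. Once the failure bit is set, insertions simply scan the table. No operation probes a cell twice, so always $T,R\le n$.

\subsection{Searches}

A block of positive height at level $r$ is \emph{dirty} if one of its sub-blocks is not full at time $z_{r-1}$. Define the \emph{delays}
\[
d_{j,k}=\left\lceil g_j\beta^k/k^2\right\rceil\qquad(k\ge1),
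\]
and, for a given key, write $d_r=d_{r-\kappa,\kappa}$.

If $\kappa\ge2$, the \emph{crown} of $Q_r$ consists of its flag and the flags of its four sub-blocks. We call $Q_r$ \emph{certified} if these four flags all hold keys of step $\kappa-1$. If $\kappa=1$, the crown is the whole block, and the block is always certified. In both cases the crown has $O(g_r)$ cells.

After probing the home, a search proceeds in stages. Stage $s\in\{0,\ldots,H\}$ reads
\begin{enumerate}
\item the tries of layer $s$;
\item the crown of $Q_s$, if $\kappa\le s$;
\item all of $Q_r$, for every $r$ such that $r+d_r=s$ and $Q_r$ is not certified.
\end{enumerate}
Stage $H+1$ reads all remaining cells. Note that stage $s\le H$ stays inside the window of $v_s$.

Let $I$ be the epoch of the next insertion. The \emph{stopping stage} $\sigma$ of the key is the least $s\in\{I,\ldots,H\}$ such that
\begin{itemize}
\item[(a)] one of its tries in layers $I,\ldots,s$ is empty, and
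\item[(b)] $r+d_r\le s$ for every $r\le I$ such that $Q_r$ is not certified.
\end{itemize}
If there is no such $s$, or if the failure bit is set, then $\sigma=H+1$. The search stops when it finds the key, and otherwise reports absence after stage $\sigma$. It has all the information needed to recognize that stage.

\begin{lemma}[Correctness]\label{lem:correct}
Suppose that the failure bit is not set.
\begin{enumerate}
\item If $\kappa\ge2$ and epoch $r-1$ is over, then $Q_r$ is certified exactly when it is not dirty.
\item A search never reports that a stored key is absent.
\item If $\sigma\le H$ is the stopping stage of $u$ just before its insertion, then the insertion stays inside the window of $v_\sigma$, and every later search finds $u$ by stage $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=r-\kappa$. The flag of a sub-block of $Q_r$ cannot be filled before epoch $r-1$. In an epoch $r'\ge r-1$, it can be filled only by a key of step $r'-j$. So it holds a key of step $\kappa-1$ exactly when it was filled in epoch $r-1$. This proves the first part.

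Suppose that $u$ was inserted in epoch $r\le I$, and that $\sigma\le H$ is computed at any moment from just before this insertion onward. If $u$ was stored by a try in layer $h$, then its tries in layers $r,\ldots,h-1$ were already occupied, so (a) gives $h\le\sigma$. Otherwise it was stored in $Q_r$. If it lies in the crown, it is found in stage $r\le\sigma$. If not, then $Q_r$ is dirty, and it is never certified after epoch $r-1$. Then $u$ is found by stage $r+d_r$, which is at most $\sigma$ by (b). This proves the other two parts.
\end{proof}

\section{Occupancy Bounds}\label{sec:occ}

In this section we study the \emph{ideal process}. Fresh keys arrive at all the times $a_t$, and a key that fails layer $H$ is discarded instead of setting the failure bit.

The analysis rests on the following \emph{closure property}, which is immediate from Algorithm~\ref{alg:insert}. Let $W$ be a level-$j$ window, with $j<H$. Until time $z_j$, no key with home outside $W$ probes $W$. A key with home in $W$ is either stored in $W$ or fails layer $j$, and this outcome depends only on its own choices and on the contents of $W$. Consequently, \emph{the level-$j$ windows evolve independently until time $z_j$}. By that time, the number of keys with home in $W$ is Poisson with mean $L_j+m_j/10$.

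\subsection{Holes in old layers}

\begin{lemma}[Filling a layer]\label{lem:bulk}
For $j<H$, any given cell of layer $j$ is empty at time $z_j$ with probability at most $e^{-3w_j}$.
\end{lemma}

\begin{proof}
Let $v$ own the cell, and let $N$ be the number of keys with home in its window by time $z_j$. By Lemma~\ref{lem:sizes} and \eqref{eq:beta},
\[
\Prb\left[N<L_j+\frac{m_j}{20}\right]
\le\exp\left(-\frac{m_j^2}{800(L_j+m_j/10)}\right)
\le\exp\left(-\frac{M(\beta^2/4)^j}{5000}\right)
\le e^{-4w_j}.
\]
If $N\ge L_j+m_j/20$, then at least $m_j/20$ of these keys fail layer $j$. Hence at least $Kg_jm_j/20$ tries are probed at $v$.

List the tries probed at $v$ in the order in which they are probed. They are independent and uniform among $m_j$ cells, and we extend the list by further such samples. Our cell is occupied once a try hits it. The first $\lceil Kg_jm_j/20\rceil$ entries all miss it with probability at most $e^{-Kg_j/20}\le e^{-4w_j}$. Adding the two bounds proves the lemma.
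\end{proof}

The next lemma is the reason for building blocks across windows. Its recursion has the form familiar from parking on trees~\cite{GP}. Put
\[
\delta_{j,k}=e^{-Bd_{j,k}/20}.
\]

\begin{lemma}[Cleaning a block]\label{lem:clean}
Let $j+k<H$, and let $X$ be the number of empty cells, at time $z_{j+k}$, in a given block of layer $j$ and height $k\ge0$. Then
\[
\E e^{X}\le1+\delta_{j,k+1}/4.
\]
In particular, a block of layer $j$ and height $k\ge1$ is dirty with probability at most $\delta_{j,k}$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, Lemma~\ref{lem:bulk} gives $\E e^X-1\le e^{w_j}\cdot w_je^{-3w_j}\le e^{-w_j}$. This suffices because $d_{j,1}\le3g_j$.

Let $k\ge1$ and $i=j+k$. At time $z_{i-1}$ the flag of the block is empty. Its sub-blocks lie in four different level-$(i-1)$ windows, so their numbers of empty cells $X_1,\ldots,X_4$ are independent. By induction, $\E e^{X_a}\le2$ for each of them.

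Let $Y$ be the number of keys of epoch $i$ whose block $Q_i$ is the given block. Each of them fills one of its cells unless it is full, and no other key of this epoch stores anything in it. Therefore
\[
X=(X_1+X_2+X_3+X_4+1-Y)_+.
\]
The variable $Y$ is Poisson and independent of $X_1,\ldots,X_4$. Write $y=g_j\beta^k/k^2$. By \eqref{eq:length} and Lemma~\ref{lem:sizes},
\[
\E Y\ge\frac{0.8\,m_i}{k(k+1)c_j}\ge\frac{By}{3}.
\]
Since $y\ge8/9$, we have $d_{j,k+1}\le1+\beta y\le3.2y$. Using $e^{(x)_+}-1\le e^x$, we get
\[
\E e^X-1\le16e\cdot e^{-(1-1/e)By/3}\le16e\cdot e^{-Bd_{j,k+1}/16}\le\delta_{j,k+1}/4.
\]
For the last claim, apply $\Prb[X>0]\le\E e^X-1$ to each of the four sub-blocks.
\end{proof}

\subsection{Overflow into future layers}

Few holes in the old layers mean few keys in the future ones. We now make this quantitative.

\begin{lemma}[Overflow]\label{lem:overflow}
Fix $i<H$ and consider time $z_i$. For $i+2\le h\le H$, the expected occupied fraction of layer $h$ is at most $\rho^{h-i-1}$. The expected number of keys that have failed layer $H$ is at most $n\rho^{H-i}$.
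\end{lemma}

\begin{proof}
For a node at level $h\ge i$, let $Z_h$ be the number of keys with home in its window that have failed layer $h$ by time $z_i$. Put $\theta=A/m_i\le1/2$. We will bound $\E e^{\theta Z_h}$, uniformly over the nodes of each level.

First let $h=i$. By the closure property, $Z_i=(N-L_i)+U$, where $N$ is Poisson with mean $L_i+m_i/10$ and $U$ is the number of empty cells in the window. Using $e^x\le1+x+x^2$ for $0\le x\le1$,
\[
\E e^{2\theta(N-L_i)}\le\exp\bigl(A/5+4\theta^2(L_i+m_i/10)\bigr)\le2e^{A/5},
\]
because $4\theta^2(L_i+m_i/10)\le22A^2/M$. The window is a union of at most $3m_i/B$ blocks of level $i$. By Lemma~\ref{lem:clean}, the number $X$ of empty cells in each of them satisfies $\E e^X\le2$. Since $2\theta\cdot3m_i/B\le1$, convexity of the exponential gives $\E e^{2\theta U}\le2$, with no need for independence. By Cauchy--Schwarz,
\begin{equation}\label{eq:base}
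\E e^{\theta Z_i}\le2e^{A/10}.
\end{equation}

Now let $h>i$. The number $S$ of keys that reach layer $h$ at our node is the sum of the four independent variables $Z_{h-1}$ of its children. Which keys these are does not depend on the tries in layer $h$, and no other key has been stored in the node's buckets. Put $m'=\lceil m_h/2\rceil$. Each of the first $m'$ keys finds at most half of the bucket cells occupied, so it fails with conditional probability at most $p=2^{-K}$. Since $1+p(e^\theta-1)\le e^{2p\theta}$,
\[
\E\bigl[e^{\theta Z_h}\mid S\bigr]\le\exp\bigl(\theta(S-m')_++2p\theta\min\{S,m'\}\bigr).
\]
If $S\le m'$, the right side is at most $1+2p(e^{\theta S}-1)$, by convexity. If $S>m'$, it is at most $1+e^{-(1-2p)\theta m'}(e^{\theta S}-1)$. We have $\theta m'\ge0.98A$, so for large $K$ both coefficients are at most $e^{-0.9A}$. Writing $\phi_h$ for the maximum of $\E e^{\theta Z_h}-1$ over the nodes of level $h$, we obtain
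\[
\phi_h\le e^{-0.9A}\bigl((1+\phi_{h-1})^4-1\bigr).
\]
By \eqref{eq:base}, $\phi_{i+1}\le16e^{-A/2}=\rho$. As $(1+\phi)^4-1\le15\phi$ for $0\le\phi\le1$, induction gives $\phi_h\le\rho^{h-i}$ for all $h>i$.

Thus $\E Z_h\le\phi_h/\theta\le m_i\rho^{h-i}/A$. Taking $h=H$ proves the second claim. For the first, the occupied fraction of a node's buckets is at most $S/m_h$, and $\E S/m_h\le4m_i\rho^{h-i-1}/(Am_h)\le\rho^{h-i-1}$.
\end{proof}

\section{Hashing Upper Bounds}\label{sec:upper}

Throughout this section, at most $(1-n^{-0.49})n$ keys are inserted.

\begin{theorem}[Optimal locality with a constant number of probes]\label{thm:main}
In the narrow setting, the table has the following costs.
\begin{enumerate}
\item An insertion with slack $\eps$ has $\E[T]=O(1)$ and $\E[R]=O(1/\eps^2)$.
\item A successful or unsuccessful search with slack $\eps$ has $\E[T]=O(\log(2/\eps))$ and $\E[R]=O(1/\eps^2)$.
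\item At load $1-\eps$, a search for a uniformly random stored key has $\E[T]=O(1)$ and $\E[R]=O(1/\eps)$.
\end{enumerate}
\end{theorem}

We first transfer the bounds of Section~\ref{sec:occ} from fixed times to individual operations. This part applies to both settings.

For $\eps\ge n^{-0.49}$, let $i(\eps)$ be the least $i\ge0$ with $n-z_i\le\eps n/2$. By \eqref{eq:beta} and \eqref{eq:slack},
\begin{equation}\label{eq:index}
4^{i(\eps)}=\Theta(\eps^{-2-\eta}),\qquad i(\eps)\le0.99H+O(1).
\end{equation}
Call a run \emph{regular} if $|a_t-t|\le\eps_tn/4$ for every $t$ with $\eps_t\ge n^{-0.49}$, and no key of the ideal process fails layer $H$ by time $z_{i(n^{-0.49})}$. By the Poisson tail bounds and Lemma~\ref{lem:overflow}, a run is irregular with probability at most
\[
n\exp\bigl(-\Omega(n^{0.02})\bigr)+n\rho^{0.01H-O(1)}=O(n^{-2}).
\]
Irregular runs thus add $O(1/n)$ to every expected cost, and from now on we count costs only on regular runs. On such a run the table agrees with the ideal process. By \eqref{eq:slack}, the epoch $I$ of the $t$-th insertion then satisfies
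\begin{equation}\label{eq:epoch}
i(\eps_t)-O(1)\le I\le i(\eps_t).
\end{equation}

Fix an operation on a key $u$ with slack $\eps=\eps_t$, and put $i=i(\eps)$. Let $I$ be the epoch of the $t$-th insertion, and let $\sigma$ be the stopping stage of $u$ after the first $t-1$ insertions. By Lemma~\ref{lem:correct}, a search ends by stage $\sigma$, and every operation satisfies $R=O(4^\sigma)$.

\begin{lemma}[Tail of the stopping stage]\label{lem:tail}
In the ideal process, for all $k\ge1$, $r\ge k$, and $y\ge0$,
\begin{align*}
\Prb[r\le I\le i\text{ and }Q_r\text{ is dirty}\mid\kappa=k]&\le\delta_{r-k,k},\\
\Prb[I\le i\text{ and }\sigma>i+y\mid\kappa=k]&=O(\rho^y).
\end{align*}
\end{lemma}

\begin{proof}
The choices of $u$ are independent of the arrival times and of the first $t-1$ keys. Condition on the latter two. If $r\le I$, they determine which blocks of level $r$ are dirty, and given $\kappa=k$, the block $Q_r$ is uniform among those of level $r$ and height $k$. By Lemma~\ref{lem:clean}, the expected fraction of these blocks that are dirty is at most $\delta_{r-k,k}$. This proves the first bound.

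For the second we may assume $y\ge2$ and $i+y\le H$. If $I\le i$ and $\sigma>i+y$, then (a) or (b) is violated at $s=i+y$.

If (a) is violated, the first try of layer $i+y$ is occupied. This try is a uniform cell of the layer, and when $I\le i$ the occupied fraction of the layer is at most its value at time $z_i$. By Lemma~\ref{lem:overflow}, the probability is at most $\rho^{y-1}$.

If (b) is violated, some $Q_r$ with $r\le I$ is dirty and has $d_r>i+y-r$. Since $e^{-B/20}\le\rho$, the first bound shows that this has probability at most $\sum_{r\le i}\rho^{i+y-r}=O(\rho^y)$.
\end{proof}

Two consequences hold in both settings. First,
\begin{equation}\label{eq:locality}
\E[R]=O(4^i)=O(\eps^{-2-\eta}).
\end{equation}
Second, stage $H+1$ contributes only $n\cdot O(\rho^{H-i})=O(1/n)$ expected probes, so we may ignore it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The locality bounds in the first two parts are \eqref{eq:locality}. To count probes, let $P_s$ be the number of probes that the operation makes to its tries of layer $s$ and to $Q_s$. We show that
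\begin{equation}\label{eq:level}
\E[P_s]=O\bigl(\min\{1,8^{i-s}\}\bigr).
\end{equation}
In the narrow setting the delay $d=\lceil2^k/k^2\rceil$ depends only on the height $k$, and a block of this height has $O(4^k)=O(d^3)$ cells.

Consider a search. If $s\le I$, then $P_s=O(1)$ unless $Q_s$ is dirty. By Lemma~\ref{lem:tail}, given $\kappa$, reading a dirty $Q_s$ costs $O(d^3e^{-Bd/20})=O(1)$ probes in expectation. If $s>I$, then $P_s=0$ unless $\sigma\ge s$, and $Q_s$ is read in full only if $s+d_s\le\sigma$. In that case we therefore have
\[
P_s=O\bigl((1+\sigma-I)^3\bigr)\cdot\one[\sigma\ge s].
\]
Together with \eqref{eq:epoch} and Lemma~\ref{lem:tail}, these estimates give \eqref{eq:level}. Summing over $s$ gives $\E[T]=O(i+1)=O(\log(2/\eps))$.

Consider an insertion. It has $P_s=0$ for $s<I$, and $P_s\le K\cdot\one[\sigma\ge s]$ for $s>I$. At level $I$ it makes $O(1)$ probes, plus $O(\kappa)$ more if $Q_I$ is dirty. By \eqref{eq:epoch}, the epoch $I$ takes only $O(1)$ values, so Lemma~\ref{lem:tail} bounds the expectation of the extra term by $O(1)$. Hence \eqref{eq:level} holds again. Now only the levels $s\ge i-O(1)$ contribute, and $\E[T]=O(1)$.

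The third part follows by averaging the second over the stored keys, since $\int_0^1\log(2/x)\,dx=O(1)$ and $\int_\eps^1x^{-2}\,dx\le1/\eps$.
\end{proof}

\subsection{External-memory consequence}

Divide the array into pages of $b\le n$ consecutive cells. Jensen and Pagh~\cite{JP} obtained $1+O(1/\sqrt b)$ page accesses at load $1-O(1/\sqrt b)$. Our table attains this cost on average, without knowing $b$ and also at much higher loads. This is consistent with the page-span lower bound of~\cite{Zamir}, which concerns individual insertions at the current load.

\begin{corollary}[Page accesses]
In the narrow setting, the expected number of pages touched is $1+O(1/\sqrt b)$, both for a uniformly random one of the insertions made so far and for a search for a uniformly random stored key.
\end{corollary}

\begin{proof}
The probes counted by $P_s$ lie in the window of $v_s$. They can leave the page of the home only if this window contains a page boundary, which happens for an $O(4^s/b)$ fraction of the homes. The ideal process is invariant under automorphisms of the tree, so \eqref{eq:level} also holds conditionally on the home. An $O(2^{-i})$ fraction of the stored keys have $i(\eps_t)=i$. Up to a constant factor and an additive $O(1/n)$, the expected number of additional pages is therefore at most
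\[
\sum_{i,s}2^{-i}\min\{1,8^{i-s}\}\min\{1,4^s/b\}
=O\Bigl(\sum_s2^{-s}\min\{1,4^s/b\}\Bigr)=O(1/\sqrt b).\qedhere
\]
\end{proof}

\subsection{Fixed probe sequences}

Modify the search so that stage $s$ reads every $Q_r$ with $r+d_r=s$, whether or not it is certified. The order of the probes then depends only on the key. The stopping rule is unchanged.

\begin{theorem}[Upper bounds for fixed probe sequences]\label{thm:fixed}
Put $\ell=\log_2(4/\eps)$. With the modified search, operations with slack $\eps$ have the following costs.
\begin{enumerate}
\item In the narrow setting, insertions have $\E[T]=O(1)$, searches have $\E[T]=O(\ell^3\log^2\ell)$, and both have $\E[R]=O(1/\eps^2)$.
\item In the wide setting, insertions have $\E[T]=O(\ell)$, searches have $\E[T]=O(\ell^2)$, and both have $\E[R]=O(1/\eps^{2+\eta})$.
\end{enumerate}
In both settings, a search for a uniformly random stored key has $\E[T]=O(1)$.
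\end{theorem}

\begin{proof}
The locality bounds are \eqref{eq:locality}. Insertions are analyzed as in Theorem~\ref{thm:main}, except that reading a bucket or the tries of a layer $h$ costs $O(g_h)$ probes. This gives $\E[T]=O(g_i)$.

Let $\Gamma(s)$ be the expected total size of stages $0,\ldots,s$, counting repeated cells. The size of a stage is a function of $\kappa$, and Lemma~\ref{lem:tail} holds conditionally on $\kappa$. Hence a search satisfies
\begin{equation}\label{eq:gamma}
\E[T]=O\Bigl(\sum_{y\ge0}\rho^y\,\Gamma(i+y)\Bigr),
\end{equation}
where the sum is over $i+y\le H$. Tries and crowns contribute $O((s+1)g_s)$ to $\Gamma(s)$. Whole blocks contribute at most
\[
\sum_{j\le s}\ \sum_{k:\,d_{j,k}\le s}\frac{2\cdot4^kw_j}{k^2}.
\]
Put $\alpha=\log_\beta4\in(1,2]$ and $x_j=(s+1)/g_j\ge1$. The condition $d_{j,k}\le s$ implies $\beta^k\le x_jk^2$. Thus $k=O(\log(2x_j))$ and $4^k\le x_j^\alpha k^4$. The inner sum is within a constant factor of its last term, so it is $O(g_jx_j^\alpha\log^2(2x_j))$.

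In the narrow setting this gives $\Gamma(s)=O((s+1)^3\log^2(s+2))$. In the wide setting $\alpha<2$, and summing over $j$ gives
\[
\Gamma(s)=O\Bigl((s+1)^2\int_0^1x^{1-\alpha}\log^2(2/x)\,dx\Bigr)=O\bigl((s+1)^2\bigr).
\]
Substitute these bounds into \eqref{eq:gamma} and use $i=O(\ell)$. The last claim holds because every power of $\log(4/x)$ is integrable on $(0,1]$.
\end{proof}

\section{Hashing Lower Bound}\label{sec:lower}

We now consider an arbitrary immutable scheme with fixed probe sequences. As is standard for such lower bounds~\cite{Yao,FKK24}, the sequences of the inserted keys are independent samples from one distribution, and each is revealed only when its key arrives. We allow this distribution to depend on the initialization. The homes need not be uniform, and the insertion algorithm may use unlimited time and memory. Let $T_t$ and $R_t$ be the probe count and the locality of a search for the $t$-th key.

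\begin{theorem}[Probe lower bound for local tables]\label{thm:lower}
For every $C\ge1$ there are $c,\eps_0>0$ such that the following holds. Let $\eps=\eps_t\le\eps_0$, and suppose that $\E[R_{t'}]\le C\eps_{t'}^{-C}$ for all $t'\le t$. Then
\[
\E[T_t]\ge c\log^2(1/\eps).
\]
\end{theorem}

In this section, hidden constants depend on $C$. Put
\[
D=\eps^{-1/4},\qquad y=D^{-1/(C+1)},\qquad k=\ln(1/y)=\Theta(\log(1/\eps)).
\]
Note that $n\ge1/\eps\ge y^{-8}$. The \emph{local prefix} $P$ of a key is the set of cells that its sequence visits before first reaching distance more than $D$ from its home. Thus $|P|\le3D$.

\begin{lemma}[Local prefixes are long]\label{lem:long}
$\E|P|=\Omega(k^2)$.
\end{lemma}

\begin{proof}
Let $m=n-\lceil yn\rceil$. Call a key \emph{exceptional} if it is stored outside its local prefix, in which case its search has locality more than $D$. Each of the first $m$ keys has slack at least $y$. By Markov's inequality, it is exceptional with probability at most $Cy^{-C}/D=Cy$.

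For a cell $v$, let $q_v$ be the probability, given the initialization, that $v\in P$. Fix a power of two $f\in[\sqrt y\,n,n]$. Call $v$ \emph{light} if $q_v<k/(8f)$, and let $N_f$ be the number of cells that are not light.

Consider the moment at which exactly $f$ cells are free. At most $f$ of the first $m$ keys are still to come, and their sequences are independent of the current table, given the initialization. Since $k/(8f)\le1/2$, a given light free cell lies in none of their local prefixes with probability at least
\[
\left(1-\frac{k}{8f}\right)^{f}\ge e^{-k/4}=y^{1/4}.
\]
After $m$ insertions, such a cell is still free or holds an exceptional key. The expected number of cells of these two kinds is at most $(C+2)yn$. Hence the expected number of light cells among the $f$ free ones is at most $(C+2)y^{3/4}n$, which is at most $f/2$ when $\eps_0$ is small. It follows that $\E N_f\ge f/2$.

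The thresholds $k/(8f)$ form a geometric sequence, so every cell satisfies
\[
q_v\ge\frac12\sum_f\frac{k}{8f}\cdot\one\left[q_v\ge\frac{k}{8f}\right].
\]
There are $\Omega(k)$ values of $f$, and therefore
\[
\E|P|=\E\sum_vq_v\ge\sum_f\frac{k}{16f}\,\E N_f\ge\sum_f\frac{k}{32}=\Omega(k^2).\qedhere
\]
\end{proof}

\begin{lemma}[Late keys see no nearby free cell]\label{lem:far}
Just before the $t$-th insertion, the probability that a free cell lies within distance $D$ of the new key's home is $O(\sqrt{D\eps})$.
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of the home, given the initialization. Let $N_a$ be the number of keys with home $a$ among the first $n'=\lfloor n/2\rfloor$ keys. They occupy distinct cells, so their distances from $a$ sum to at least $N_a(N_a-1)/4$. Each of the first $n'$ keys has expected search locality at most $C2^C$. Hence
\[
\frac{n'(n'-1)}{4}\,\E\sum_a\mu(a)^2\le C2^Cn',
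\]
and so $\E\sum_a\mu(a)^2=O(1/n)$.

Let $F$ be the set of cells within distance $D$ of a free cell just before the $t$-th insertion. Then $|F|\le3D\eps n$. The new home is independent of $F$ given the initialization. By Cauchy--Schwarz and Jensen's inequality, it lies in $F$ with probability
\[
\E\,\mu(F)\le\sqrt{3D\eps n}\,\Bigl(\E\sum_a\mu(a)^2\Bigr)^{1/2}=O(\sqrt{D\eps}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the local prefix of the $t$-th key contains no free cell when the key arrives, then $T_t\ge|P|$. By Lemmas~\ref{lem:long} and~\ref{lem:far},
\[
\E[T_t]\ge\E|P|-3D\cdot O(\sqrt{D\eps})=\Omega(k^2)-O(\eps^{1/8})=\Omega(\log^2(1/\eps)).\qedhere
\]
\end{proof}

Combining Theorems~\ref{thm:fixed} and~\ref{thm:lower} determines the cost of locality for fixed probe sequences.

\begin{corollary}[Tight bound for polynomial locality]
Fix $C>2$, and consider loads up to $1-n^{-0.49}$. Among immutable schemes with fixed probe sequences whose searches have expected locality $O(\eps^{-C})$ at every slack $\eps$, the optimal expected cost of finding a key inserted with slack $\eps$ is $\Theta(\log^2(2/\eps))$.
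\end{corollary}

Theorem~\ref{thm:main} shows that the restriction to fixed sequences is essential. Skipping certified blocks already reduces the cost to $O(\log(2/\eps))$.

\section{Discussion and Open Problems}\label{sec:open}

For insertions and for the average successful search, an immutable table need not trade probes against locality. For the worst key under a fixed probe sequence, it must. Our bounds on this tradeoff match for every locality exponent above $2$, and leave a gap at the exponent $2$ itself.

\begin{question}
Can a fixed probe sequence achieve $O(\log^2(1/\eps))$ expected probes per search with expected locality $O(1/\eps^2)$ at all loads?
\end{question}

When the final load is known, the expected locality of every operation can be reduced to $\widetilde O(1/\eps)$~\cite{Zamir,KKW}. Those constructions scan the cells within that distance.

\begin{question}
Given the final load $1-\eps$, can every insertion have expected locality $\widetilde O(1/\eps)$ and make $O(1)$ expected probes, with searches making $\log^{O(1)}(1/\eps)$ probes?
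\end{question}

Finally, our schedule relies on the table only growing. With reordering and deletions, rainbow hashing~\cite{BKZ} achieves $O(1)$ expected probes per search and $O(\log\log(1/\eps))$ per update.

\begin{question}
Can these probe counts be combined with expected locality $O(1/\eps)$ for every operation?
\end{question}

\end{document}
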